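\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Report}{\textsf{Report}}
\newcommand{\Push}{\textsf{Push}}
\newcommand{\Pop}{\textsf{Pop}}
\newcommand{\Clear}{\textsf{Clear}}
\newcommand{\occ}{\mathrm{occ}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Sliding Window String Indexing in Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{streaming sliding window string indexing problem}, a text and a sequence of patterns arrive character by character, and we must report the occurrences of each pattern among the $w$ most recent text characters. Bille, Fischer, G{\o}rtz, Pedersen, and Stordalen solved the problem in $O(w)$ space and $O(\log w)$ time per character with high probability. Bille, Gawrychowski, G{\o}rtz, and Tarnow improved the time to $O(\log\log w+\log\log\sigma)$ for an alphabet of size $\sigma$.

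We give an $O(w)$ space data structure that handles every character in constant time with high probability, over any integer alphabet and with no delay, and reports each occurrence in constant time. The text and the pattern may be interleaved arbitrarily. More generally, the same time bounds hold when both strings are subject to insertions and deletions at both ends. Our solution is a deterministic reduction that uses a constant number of dictionary operations per character. For alphabets of polylogarithmic size it gives deterministic worst-case constant time. For polynomial alphabets we show that the problem is equivalent to the dictionary problem, so by recent lower bounds constant time is impossible without randomization. The main idea is to represent substrings by their leftmost occurrences and to let an approximate Lempel--Ziv parse decide where, and at what length scales, the index needs repair.
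\end{abstract}

\section{Introduction}
A \emph{string index} stores a text so that the occurrences of a query pattern can be listed quickly. The \emph{streaming sliding window string indexing (SSWSI) problem}, introduced by Bille, Fischer, G{\o}rtz, Pedersen, and Stordalen~\cite{BFGPS}, asks for an index of the last $w$ characters of a stream, called the \emph{window}. Patterns are streamed as well, and the measure of interest is the time spent on each single character of either stream. In the \emph{timely} variant the answer is due as soon as the pattern ends. In the \emph{delayed} variant it may be postponed for $\delta$ further characters.

Sliding window suffix trees~\cite{FG89,Larsson,BJ} solve the problem with good amortized bounds, but one character can change $\Omega(w)$ nodes of the tree. Bille et al.~\cite{BFGPS} avoided this with a hierarchy of static suffix trees. They obtained $O(\log w)$ time per character with high probability for the timely variant, and $O(\log(w/\delta))$ for the delayed variant. They asked whether these bounds can be improved, and whether the window can be allowed to move while a pattern is arriving. Bille, Gawrychowski, G{\o}rtz, and Tarnow~\cite{BGGT} gave a black-box reduction to maintaining a suffix tree under prepending, which yields $O(\log\log w+\log\log\sigma)$ time with high probability for an alphabet of size $\sigma$. To our knowledge this is the best previous bound. They also introduced the \emph{dynamic window} problem, where the text can grow and shrink at either end, and gave a similar reduction for it.

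A related line of work is \emph{real-time indexing}, where the text only grows and each pattern $P$ is given all at once. Several solutions maintain a suffix tree in roughly doubly logarithmic time per character~\cite{BI,Kopelowitz,FG15}, and Kucherov and Nekrich~\cite{KN17} achieved constant time for constant-sized alphabets. Very recently, Kucherov and Nekrich~\cite{KN26} achieved constant time with high probability for all integer alphabets, with queries in $O(|P|+\occ)$ time, where $\occ$ is the number of occurrences. Their theorem does not cover windows or streamed patterns. Their index is built on the reversed text and reads the pattern backwards. It also does not maintain the full topology of the suffix tree, whereas the reduction in~\cite{BGGT} is stated for suffix trees.

We solve the timely SSWSI problem in constant time per character and allow the two streams to be interleaved. This answers both questions of~\cite{BFGPS}. The same bound holds for dynamic windows. Our construction does not use suffix trees and is independent of the one in~\cite{KN26}.

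\subsection{Setup and Results}
We work on a word RAM with $W$-bit words, where a character or an address fits in a word. Space is counted in words. In the \emph{timely SSWSI problem} with window size $w$, each input character belongs either to the text stream $S$ or to the current pattern $P$. The length of $P$ is not known in advance. When the last character of $P$ arrives, we must report all occurrences of $P$ in the last $w$ characters of $S$. In~\cite{BFGPS} the stream $S$ pauses while a pattern arrives. We do not assume this.

\begin{theorem}\label{thm:main}
For any integer alphabet $\Sigma$ and any $w\ge1$, the timely SSWSI problem can be solved in $O(w)$ space with $O(w)$ initialization time and $O(1)$ time per character of either stream, with high probability. Each occurrence is reported in additional worst-case constant time. The two streams may be interleaved arbitrarily. If $|\Sigma|\le W^{O(1)}$, and in particular if $|\Sigma|$ is polylogarithmic in $w$, the solution is deterministic and all bounds hold in the worst case.
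\end{theorem}

A bound holds \emph{with high probability} if, for each character, it fails with probability at most $w^{-d}$, where $d\geq 1$ is a constant of our choice. The answers are always correct. A timely solution also solves the delayed variant for every $\delta$, so Theorem~\ref{thm:main} removes the trade-off between time and delay.

We derive Theorem~\ref{thm:main} from a more general result. In the \emph{double-ended string indexing problem} we maintain a text $T$ and a pattern $P$, both initially empty, under the following operations.
\begin{itemize}[itemsep=0pt]
\item $\Push$: add a given character at either end of either string.
\item $\Pop$: remove a character from either end of either string.
\item $\Clear$: make $P$ empty.
\item $\Report$: list all occurrences of $P$ in $T$, provided that $P$ is nonempty.
\end{itemize}
The first three operations are \emph{updates}.

\begin{theorem}\label{thm:deque}
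The double-ended string indexing problem can be solved in $O(1+|T|+|P|)$ space, such that each operation takes $O(1)$ time with probability at least $1-|T|^{-d}$ for any chosen constant $d\geq 1$. In addition, $\Report$ uses worst-case constant time per occurrence. There is also a deterministic version with worst-case time $O(1+\log|\Sigma|/\log W)$ per operation and the same space and time per occurrence.
\end{theorem}

Theorem~\ref{thm:deque} covers the dynamic windows of~\cite{BGGT}. It also covers the setting of~\cite{KN26}, except that our time for reading a pattern holds with high probability and theirs holds in the worst case.

It remains to ask whether randomization is needed for large alphabets. We show that it is. A \emph{dictionary of capacity $N$} stores up to $N$ keys, each with a one-word value, under insertions and lookups.

\begin{theorem}\label{thm:det}
Let $W=\Theta(\log w)$ and $w\le|\Sigma|\le w^{O(1)}$. Consider deterministic data structures with $O(w)$ space and $O(w)$ initialization time. Up to constant factors in the time, the capacity, and the key length, timely SSWSI can be solved in time $t$ per character and occurrence if and only if there is a dictionary of capacity $\Theta(w)$ for $O(\log w)$-bit keys with time $t$ per operation. In particular, $t=\Omega(\log\log w)$ is necessary, and $t=O((\log\log w)^2/\log\log\log w)$ is achievable.
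\end{theorem}

The lower bound in the last sentence uses the recent dictionary lower bounds of~\cite{DetA,DetB} as a black box. No other result in this paper depends on them. The preprint~\cite{DetB} also gives a deterministic dictionary with time $(\log\log N)^{1+o(1)}$, and our reduction passes any such improvement on to SSWSI.

\subsection{Techniques}
We first index a string $S$ that changes only at its right end. We represent a substring by its leftmost occurrence, called its \emph{handle}. Adding or removing a character at either end of a substring usually just moves an endpoint of its handle. There are only $O(|S|)$ exceptions, and we store them in tables. One new character can create many exceptions. However, an exception of length $\ell$ may be stored $O(\ell)$ rounds late, because the last $O(|P|)$ positions of the text will be searched separately.

The exceptions of length about $K$ in a block of length $2K$ can be found in $O(K)$ time. Doing this for all blocks at all scales would cost logarithmic time per character. We therefore compute a greedy Lempel--Ziv parse using the incomplete index itself. We prove that every exception of length about $K$ lies near the end of a phrase of length $\Omega(K)$, even though the parse is inexact. Processing only the blocks near such phrase ends costs a geometric sum per phrase, and a simple stack schedule meets all deadlines with constant work per character.

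To follow a changing pattern, we keep the handle of the longest substring that occurs in the text and is obtained by trimming \emph{equally many} characters from both ends of $P$. The amount trimmed changes by at most one per update. Occurrences that are too recent for the index fall into a constant number of arithmetic progressions, which we maintain directly. Finally, we store the text as two stacks and rebuild periodically.

Several ingredients have precedents. Indexes organized around leftmost occurrences or suffix tree paths appear in~\cite{SPINE,STPD}, and Kucherov and Nekrich~\cite{KN26} also avoid predecessor searches by looking up string depths along paths. Extension and contraction on both sides is the interface of the static index of Belazzougui and Cunial~\cite{BC}. Our scan of a block is a length-bounded analogue of Ukkonen's algorithm~\cite{Ukkonen}. Treating occurrences inside Lempel--Ziv phrases~\cite{LZ} separately from those that cross phrase boundaries goes back to K\"arkk\"ainen and Ukkonen~\cite{KU}. Arithmetic progressions of occurrences are standard in streaming pattern matching~\cite{BG}, and global rebuilding is described in~\cite{Overmars}.

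\subsection{Outline}
Section~\ref{sec:prelim} collects notation and tools. Section~\ref{sec:grow} gives the index for a growing string. Section~\ref{sec:anchor} adds a changing pattern, assuming that one point of the text stays fixed. Section~\ref{sec:general} removes this assumption and proves Theorems~\ref{thm:main} and~\ref{thm:deque}. Section~\ref{sec:det} proves Theorem~\ref{thm:det}.

\section{Preliminaries}\label{sec:prelim}
We write $X[i]$ for the $i$th character of a string $X$, $X[i,j]$ for $X[i]\cdots X[j]$, and $\eps$ for the empty string. A \emph{segment} $[i,j]$ is an interval of positions, and it is empty if $j<i$. An integer $p$ with $1\le p\le|X|$ is a \emph{period} of $X$ if $X[i]=X[i+p]$ whenever both are defined. If $p$ and $q$ are periods and $p+q\le|X|$, then $\gcd(p,q)$ is a period~\cite{FW}. The shortest period of a string, and its occurrences in another string, can be computed deterministically in linear time~\cite{KMP}.

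For an integer $x\geq1$, let $\low(x)$ be the largest power of two dividing $x$. Both $\low(x)$ and $\lfloor\log_2x\rfloor$ can be computed in constant time~\cite{FredW}. As usual, we assume that multiplication, division, and allocating or freeing an uninitialized block of memory take constant time. An array can be reset to zero in constant time~\cite[Exercise~2.12]{AHU}.

\paragraph{Dictionaries}
All keys consist of $O(1)$ words. We use two known results.

\begin{lemma}[Dietzfelbinger and Meyer auf der Heide~\cite{DH}]\label{lem:hash}
For every constant $d$ there is a dictionary of capacity $N$ with $O(N)$ space and initialization time such that, for any sequence of operations chosen independently of its random bits, with probability at least $1-N^{-d}$ all operations take constant time.
\end{lemma}

If this dictionary exceeds its time or space budget, we replace it by an unsorted list. Thus only the time per operation is subject to chance.

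\begin{lemma}[P\u{a}tra\c{s}cu and Thorup~\cite{PT}]\label{lem:fusion}
A set of $n$ keys with associated values can be maintained deterministically in $O(n)$ space with insertions and predecessor searches in worst-case time $O(1+\log n/\log W)$.
\end{lemma}

We call such a set \emph{small} if $n\le W^{O(1)}$. Operations on small sets take constant time.

We measure our algorithms in \emph{steps}. A step consists of $O(1)$ word operations and $O(1)$ operations on a dictionary. Everything outside the dictionaries is deterministic, and all background work is scheduled by counting steps. We choose the dictionary only in Section~\ref{sec:general}.

\paragraph{Threshold Lists}
The next lemma follows by standard bucketing.

\begin{lemma}\label{lem:threshold}
A set of distinct pairs $(x,j)$ of word-sized integers can be maintained in linear space with insertions in worst-case constant time. Given $m$, we can list the pairs with $x\ge m$ in constant time each, plus constant additional time.
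\end{lemma}
\begin{proof}
Split the pairs into groups of $W$ consecutive insertions, and store each group as a small set. Keep the full groups in a linked list, sorted by decreasing maximum. When a group becomes full, we find its place using a balanced search tree in $O(W)$ time. We spread this work over the next $W$ insertions and splice the group into the list at once at the end. Hence at most two groups are missing from the list. A query inspects these, and then follows the list until it meets a group whose maximum is below $m$. It scans each inspected group downwards from its maximum.
\end{proof}

We call this structure a \emph{threshold list}.

\section{Indexing a Growing String}\label{sec:grow}
In this section $S$ is a string of current length $n$ that receives at most $N$ updates in total. Each update appends a character or removes the last one. We consider only appends until Section~\ref{sec:growquery}. The processing of $S[n]$ is called \emph{round $n$}.

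\subsection{Data Structure}
A nonempty segment $[i,j]$ is \emph{fresh} if $S[i,j]$ has no occurrence starting before $i$. All other segments, including the empty ones, are \emph{repeated}. This property depends only on $S[1,j]$. Any subsegment of a repeated segment is repeated. The \emph{handle} $h(X)$ of a nonempty substring $X$ is its leftmost occurrence, that is, the unique fresh segment spelling $X$. We set $h(\eps)=\eps$.

A fresh segment $[i,j]$ is \emph{right-critical} if $[i,j-1]$ is repeated, and \emph{left-critical} if $[i+1,j]$ is repeated. It is \emph{critical} if it is at least one of the two. At most one right-critical segment starts at each position, and at most one left-critical segment ends at each position.

We keep two arrays $C_R,C_L$ and two tables $E_R,E_L$. We \emph{record} a critical segment as follows.
\begin{itemize}[itemsep=0pt]
\item For a right-critical $[i,j]$ with $H=h(S[i,j-1])$, set $C_R[i]=(j,H)$ and $E_R[H,S[j]]=[i,j]$.
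\item For a left-critical $[i,j]$ with $H=h(S[i+1,j])$, set $C_L[j]=(i,H)$ and $E_L[H,S[i]]=[i,j]$.
\end{itemize}
A segment is \emph{settled} if it has been recorded for each side on which it is critical. In particular, a segment that is not critical is always settled.

\paragraph{Operations on Handles}
To \emph{extend} a handle $H$ on the right by a character $c$, we check whether $H=[s,e]$ with $e<n$ and $S[e+1]=c$. If so, we return $[s,e+1]$. Otherwise we return $E_R[H,c]$, and we \emph{fail} if this entry is missing. To \emph{contract} a handle $[i,j]$ on the right, we return $H$ if $C_R[i]=(j,H)$ for some $H$, and $[i,j-1]$ otherwise. The operations on the left are symmetric.

\begin{lemma}\label{lem:handle}
Suppose that all records are correct. Let $X$ be a substring of $S$ and let $Y$ be $Xc$ or $cX$. Extending $h(X)$ by $c$ on the corresponding side either returns $h(Y)$ or fails. If $Y$ occurs in $S$ and $h(Y)$ is settled, then the extension returns $h(Y)$, and contracting $h(Y)$ on that side returns $h(X)$.
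\end{lemma}
\begin{proof}
Let $Y=Xc$; the other case is symmetric. If $h(X)=[s,e]$ and $S[e+1]=c$, then $[s,e+1]$ contains a fresh segment, so it is fresh and equals $h(Y)$. An entry $E_R[h(X),c]$ is a fresh segment spelling $Y$, so it equals $h(Y)$ too.

Now let $h(Y)=[i,j]$ be settled. If $[i,j-1]$ is fresh, then it is $h(X)$ and $[i,j]$ is not right-critical. Both operations then just move the right endpoint, which is correct. Otherwise $[i,j]$ is right-critical and recorded, and both operations are answered by its record.
\end{proof}

\paragraph{Storing the Tables}
We could store $E_R$ and $E_L$ directly in a dictionary. For the deterministic bounds, however, we want each dictionary key to consist of just one position and one character.

\begin{lemma}\label{lem:tables}
The tables $E_R$ and $E_L$ can be stored in $O(N)$ space such that an entry is read or written in $O(1)$ steps. The dictionary keys are triples consisting of a side, a position in $[0,N]$, and a character.
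\end{lemma}
\begin{proof}
Consider $E_R$; the table $E_L$ is symmetric. For a position $e$ and a character $c$, let $I_{e,c}$ be the set of all $\ell\geq1$ such that $([e-\ell+1,e],c)$ is the index in $E_R$ of some right-critical segment, whether recorded yet or not. Then $\sum_{e,c}|I_{e,c}|\le n$.

We claim that $I_{e,c}$ is an interval. Let $\ell_1<\ell<\ell_2$ with $\ell_1,\ell_2\in I_{e,c}$, and let $X=S[e-\ell+1,e]$. Since $\ell_1\in I_{e,c}$, the segment $[e-\ell+1,e]$ contains a fresh segment, so it is $h(X)$. Moreover, position $e$ is not followed by $c$, since otherwise the extension for $\ell_1$ would not be right-critical. Since $\ell_2\in I_{e,c}$, the string $Xc$ occurs in $S$. Its handle does not start with $h(X)$, so it is right-critical, and $\ell\in I_{e,c}$.

The dictionary maps $(e,c)$ to a memory cell that points to the entries for $I_{e,c}$. Let $\ell_0$ be the first length written for $(e,c)$. The entry for $\ell$ is placed in a block of $2^k$ slots, identified by the sign of $\ell-\ell_0$ and by $k=\lfloor\log_2(|\ell-\ell_0|+1)\rfloor$. Blocks are cut on demand from a zero-initialized array. There are $O(\log N)$ blocks for $(e,c)$, and we find them through a small set. As $I_{e,c}$ is an interval, each block has at most $|I_{e,c}|$ slots, so together they have at most $4|I_{e,c}|$ slots. The entry $E_R[\eps,c]$ is stored under the key $(0,c)$.
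\end{proof}

\paragraph{Links}
For reporting we store \emph{links}. A link \emph{from $e$ to $j$ of length $x$} certifies that
\[
e<j\qquad\text{and}\qquad S[e-x+1,e]=S[j-x+1,j].
\]
Each link has a \emph{type}, which is $0$ or a power of two. It is stored as the pair $(x,j)$ in a threshold list for its type and its position $e$. Each position keeps its $O(\log N)$ lists in a small set indexed by type.

\subsection{Updates}
Round $n$ advances a parse of $S$, possibly starts a background task, and then works on the pending tasks.

\paragraph{The Parse}
We declare some positions to be \emph{breaks}. A \emph{phrase} is a maximal run of positions that are not breaks. We keep the handle $G$ of the string following the last break, initially $\eps$. In round $n$ we try to extend $G$ on the right by $S[n]$.
\begin{itemize}[itemsep=0pt]
\item If the result is a handle ending at some $e<n$, it becomes the new $G$. We set $x_n=x_{n-1}+1$ and add a link of type $0$ from $e$ to $n$ of length $x_n$.
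\item Otherwise $n$ is a break, and we set $x_n=0$ and $G=\eps$.
\end{itemize}
Thus $x_n$ is the distance to the last break, and every phrase is repeated. Since the tables are incomplete, a break may be declared even though the phrase could have been extended.

\paragraph{Tasks}
For each $t\ge1$ there is a \emph{task $t$}. Its \emph{scale} is $K=\low(t)$ and its \emph{block} is $(t-2K,t]$. The blocks of any one scale partition the positions. Task $t$ is \emph{active} if $K\le32$, or if the interval $(t-3K,t]$ contains both
\begin{itemize}[itemsep=0pt]
\item a break, and
\item a position $u$ with $x_u>0$ and $\low(x_u)=K/64$.
\end{itemize}
We can test this in constant time in round $t$. For this we remember the last break and, for each power of two, the last position $u$ for which $\low(x_u)$ has that value.

After the parse step of round $n$, we push task $n$ on a stack if it is active. We then perform $\beta$ steps, for a sufficiently large constant $\beta$. Each step belongs to the topmost task, and finished tasks are popped. We stop early if the stack becomes empty.

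\paragraph{Executing a Task}
Task $t$ of scale $K$ sets $a=\max(1,t-3K+1)$, $i=a$, and $H=\eps$. It then runs the following iteration for $j=a,\ldots,t$.
\begin{enumerate}[itemsep=0pt]
\item If $j-i=K$, contract $H$ on the left and increment $i$.
\item Try to extend $H$ on the right by $S[j]$. If this gives a handle ending before $j$, assign it to $H$ and go to~3. Otherwise record $[i,j]$ as right-critical with handle $H$. If $i=j$, increment $i$ and go to~3. If $i<j$, contract $H$ on the left, increment $i$, and repeat~2.
\item If $i>a$ and $j-i+1<K$, record $[i-1,j]$ as left-critical with handle $H$. If $j$ is in the block and $i\le j$, add a link of type $K$ and length $j-i+1$ from the end of $H$ to $j$.
\end{enumerate}
Both $i$ and $j$ only increase and stay in $[a,t+1]$, so the task takes $O(K)$ steps. Writing a record a second time is harmless. The task is meant to maintain the following invariant after iteration $j$.
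\begin{quote}
$(*)$\quad $[i,j]$ is the longest repeated segment that ends at $j$, starts at or after $a$, and has length at most $K$. Moreover, $H=h(S[i,j])$.
\end{quote}

\begin{lemma}\label{lem:scan}
Suppose that $(*)$ holds for $j-1$, that all records are correct, and that all segments of length at most $K$ ending before $j$ are settled. Then iteration $j$ establishes $(*)$ for $j$ and writes only correct records and links. If $j$ is in the block, the iteration settles all segments of length at most $K$ ending at $j$.
\end{lemma}
\begin{proof}
The handle of a nonempty repeated segment ends strictly before that segment does. Hence every contraction is applied to a settled handle. For the same reason, the extension in part~2 returns a handle ending before $j$ exactly if $[i,j]$ is repeated. Here we use Lemma~\ref{lem:handle}.

After part~1, $[i,j-1]$ is the longest repeated segment that ends at $j-1$, starts at or after $a$, and has length at most $K-1$. So the segment described in $(*)$ starts at or after $i$, and part~2 advances $i$ to its start. Each segment $[i,j]$ rejected on the way is fresh while $[i,j-1]$ is repeated, so it is right-critical. If the first test in part~3 succeeds, then $[i-1,j]$ is fresh by maximality, so it is left-critical. The link is correct by $(*)$.

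Let $j$ be in the block, and let $[i',j]$ be critical of length at most $K$. Then $i'\ge a$. If it is right-critical, then $i\le i'$ after part~1. All segments that end at $j$ and start at or before $i'$ are fresh, so part~2 reaches $i'$ and records it. If it is left-critical, then $i=i'+1$ by $(*)$, and part~3 records it.
\end{proof}

\subsection{Analysis}
We first show that tasks finish quickly. The argument holds for any set of breaks.

\begin{lemma}\label{lem:deadline}
If $\beta$ is large enough, an active task $t$ of scale $K$ is finished by the end of round $t+K-1$.
\end{lemma}
\begin{proof}
While task $t$ is unfinished, all steps go to it or to later tasks. The tasks $t,\ldots,t+K-1$ have scale at most $K$. We show that the scales of the active ones sum to $O(K)$. They then need $O(K)$ steps in total, and the $K$ rounds supply $\beta K$ steps.

The tasks of scale at most $32$ contribute at most $32K$. Consider an active task $t'$ of scale $K'\ge64$, and let $u$ be the position that makes it active. Charge $K'$ to the phrase $F$ of $S[1,t+K-1]$ that contains $u$. Then $|F|\ge x_u\ge K'/64$. The interval $(t'-3K',t']$ contains $u$ and a break, so it contains the first or the last position of $F$. A position lies in at most two such intervals for each scale. Hence $F$ is charged at most four times per scale, and only for scales up to $\min(64|F|,K)$. Its total charge is at most $8\min(64|F|,K)$.

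All charged phrases meet $(t-3K,t+K)$. At most two of them are not contained in this interval, and the others have total length at most $4K$. So the total charge is $O(K)$.
\end{proof}

Next we show that the active tasks suffice. The \emph{scale} of a segment $[i,j]$ of length $\ell\geq 1$ is the power of two $K$ with $K/2<\ell\le K$. \emph{Its task} is the task $t$ of scale $K$ whose block contains $j$. We have
\begin{equation}\label{eq:times}
t\le j+2K-1\qquad\text{and}\qquad t+K-1<j+6\ell.
\end{equation}
The segment is \emph{exposed} if it contains a break and $[i+1,j-1]$ is repeated. Every repeated segment that contains a break is exposed. So is every critical segment, because a fresh segment cannot lie inside a phrase.

\begin{lemma}\label{lem:correct}
The following hold for every round $n$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item At the start of the round, every segment $[i,j]$ of length $\ell$ with $j+6\ell\le n$ is settled.
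\item If task $n$ is the task of an exposed segment, then it is active.
\item All records and links written in the round are correct, and every iteration that is executed in the round, in whole or in part, satisfies the hypotheses of Lemma~\ref{lem:scan}.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $n$. The parse step of round $n$ is correct by Lemma~\ref{lem:handle}, since all earlier records are correct.

(i) Suppose that the segment is critical, and hence exposed. By~\eqref{eq:times} and (ii) for earlier rounds, its task is active. By Lemma~\ref{lem:deadline} and~\eqref{eq:times}, that task finished before round $n$. By Lemma~\ref{lem:scan} it settled the segment.

(ii) Let $[i,j]$ be the exposed segment and let $K$ be its scale. We may assume that $K\ge64$. The segment lies in $(n-3K,n]$ and contains a break. It suffices to find $K/32$ consecutive non-break positions in it. Their $x$-values are consecutive positive integers, so one of them is congruent to $K/64$ modulo $K/32$, as required.

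The interval $Z=[i+K/4,\,j-1]$ has at least $K/4$ positions. If it contains at most one break, then it contains $K/32$ consecutive non-break positions. Otherwise, let $b<b'$ be consecutive breaks in $Z$, and set $Y=S[b+1,b']$ and $y=b'-b$. The segment $[b+1,b']$ lies inside the repeated segment $[i+1,j-1]$. The handle $h(Y)$ is fresh, so it does not lie inside $[i+1,j-1]$. It also cannot be to the right of $[b+1,b']$. Therefore it starts at or before $i$, and it ends at or before $i+y-1<b'$.

In round $b'$ the parse tried to extend $h(S[b+1,b'-1])$ by $S[b']$, and it declared a break. By Lemma~\ref{lem:handle}, $h(Y)$ was not settled at the start of that round. By (i) for round $b'\le n$,
\[
(i+y-1)+6y>b'\ge i+K/4 .
\]
Thus $y>K/28>K/32$, and the $y-1\ge K/32$ positions between $b$ and $b'$ are not breaks.

(iii) We use induction on the steps of the round. Consider iteration $j$ of a task $t\le n$ of scale $K$. By Lemma~\ref{lem:scan}, we only need to check that every critical segment of length at most $K$ ending at some $j'<j$ is settled. If $j'>t-2K$, then $j'$ is in the block, and iteration $j'$ of the same task settled the segment. Otherwise, let $t'$ be the task of the segment and let $K'\le K$ be its scale. Then $t'\le j'+2K'-1<t$, and task $t'$ is active by (ii). Both $t'$ and $t$ are multiples of $K'$, so $t'+K'-1<t$. By Lemma~\ref{lem:deadline}, task $t'$ finished before task $t$ started, and it settled the segment.
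\end{proof}

\subsection{Queries and Removals}\label{sec:growquery}
Call a segment $[i,j]$ of length $\ell$ \emph{old} if $j+6\ell\le n$. Old segments are settled by Lemma~\ref{lem:correct}. Suppose that $r+6m\le n$. Then the handle of every string of length at most $m$ that occurs in $S[1,r]$ is old. By Lemma~\ref{lem:handle}, contractions of these handles are exact. So are extensions to length at most $m$, if we treat a result ending after $r$ as a failure.

\paragraph{Reporting}
Suppose that we are given $h(X)$, where $|X|=m\geq1$, and let $K$ be its scale. We identify occurrences of $X$ with their end positions. If there is a link from $e$ to $j$ of length at least $m$, then $X$ ends at $e$ if and only if it ends at $j$.

We output the end of $h(X)$ and \emph{visit} it. To visit $e$, we use Lemma~\ref{lem:threshold} to list the links from $e$ of types $0$ and $K$ that have length at least $m$. For each such link we output its target $j$. We also schedule a visit to $j$ if the link has type $0$, or if it has type $K$ and $x_j<m$.

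Every output is an occurrence of $X$. A position $j$ is the target of at most one link of each type, and a link of type $0$ to $j$ has length $x_j$. Hence $j$ is visited at most once and output at most twice. The first $y$ outputs are produced in $O(y)$ time.

We claim that every old occurrence $[j-m+1,j]$ is visited, and we prove this by induction on $j$. If it is fresh, then it is $h(X)$. If it contains no break, then $x_j\ge m$ and there is a link of type $0$ and length $x_j$ to $j$. In the remaining case it is repeated and contains a break, so $x_j<m$ and it is exposed. Its task is active by Lemma~\ref{lem:correct} and finished by Lemma~\ref{lem:deadline} and~\eqref{eq:times}. By $(*)$, that task added a link of type $K$ and length at least $m$ to $j$. In both of the last two cases the link comes from an earlier, and hence old, occurrence. That occurrence is visited by induction, and therefore so is $j$.

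\paragraph{Removals}
Each round changes $O(1)$ words outside the dictionary, and we log their previous contents. To remove the last character, we undo the last round. The dictionary itself is not rolled back. It only assigns a cell to each key, and the content of that cell is restored like any other word, with zero meaning that the key has no entries. After a removal the structure therefore behaves exactly as if the current string had been built by appends alone. The dictionary receives $O(N)$ insertions in total.

We obtain the following lemma.

\begin{lemma}\label{lem:stack}
A string $S$ that receives at most $N$ appends and removals can be maintained in $O(1)$ steps per update, using $O(N)$ space and initialization time and one dictionary of capacity $O(N)$. The following queries are supported.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item Let $r+6m\le|S|$. For strings of length at most $m$ that occur in $S[1,r]$, we can contract a handle on either side in $O(1)$ steps. We can also extend a handle on either side to length at most $m$, or determine that the extended string does not occur in $S[1,r]$, in $O(1)$ steps.
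\item Given $h(X)$ for a nonempty $X$, we can produce a list of occurrences of $X$ in $S$ that includes all old occurrences and contains no occurrence more than twice. This takes worst-case constant time per entry.
\end{enumerate}
\end{lemma}

\section{The Anchored Problem}\label{sec:anchor}
We now solve the double-ended problem for at most $N$ updates under a promise. The text is the reverse of a string $A$ followed by a string $B$, and the point where they meet is the \emph{anchor}. Updates at the left end of $T$ act on $A$, and updates at the right end act on $B$. The promise is that we never pop from an empty $A$ or $B$. We give $B[j]$ the coordinate $j$ and $A[j]$ the coordinate $1-j$. We index both $A$ and $B$ using Lemma~\ref{lem:stack}.

These indexes find all occurrences of $P$ except those within distance $O(|P|)$ of the anchor or of an end of $T$. We find the remaining ones using periodicity. Both parts depend on the approximate length of $P$, so we rebuild them at regular intervals.

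\subsection{Phases}\label{sec:phases}
We use the following scheme twice. Let $Z$ be one of the strings $T$ and $P$. We divide the sequence of all updates into \emph{phases}. A phase that begins with $|Z|=M$ consists of $\lfloor M/32\rfloor+1$ updates. At the beginning of each phase we create an \emph{instance} of some data structure. The instance is built during this phase, answers the queries during the next phase, and is then discarded. At most two instances exist at any time, and we can afford $O(M)$ steps to build one.

If $M\ge64$, the two phases have at most $3M/64$ and $(67M/64)/32+1\le99M/2048$ updates, respectively. So the instance lives for at most
\[
g=\lfloor M/8\rfloor
\]
updates. If $M<64$, then $|Z|<70$ throughout both phases. In that case we create no instance, and we answer queries by a direct method.

Building an instance involves \emph{loading} changing strings of length $O(M)$ into components that support pushes and pops. During loading, the component holds a segment of the current string. A pop that removes a held character is passed on to the component, and we use the building steps to push missing characters onto the ends of the held segment. Each update adds at most one missing character, so loading takes $O(M)$ steps. From then on, all updates are passed on.

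\subsection{Queries}
We apply the scheme with $Z=P$. A $\Clear$ discards the instances and restarts the phases with $M=0$.

If $m=|P|<70$, we answer $\Report$ directly. For each of $A$ and $B$, we take $r$ to be its length minus $6m$. If $r>0$, we search for the reverse of $P$ or for $P$, respectively, with $m$ extensions, and we report using Lemma~\ref{lem:stack}(b). Only $O(1)$ starting positions remain, near the anchor and the ends of $T$, and we check these naively.

Now consider an instance created when $|P|=M\ge64$ and $T$ occupies the coordinates $[\lambda,\rho]$. Throughout its life we have $|P|\le2M$. At its creation we fix
\[
r_A=\max(0,|A|-13M)\qquad\text{and}\qquad r_B=\max(0,|B|-13M).
\]
An occurrence of $P$ is \emph{inner} if it lies within $B[1,r_B]$ or within the reverse of $A[1,r_A]$. Otherwise it is \emph{outer}.

\paragraph{Inner Occurrences}
We describe the method for $B$, assuming $r_B>0$. For $A$ we do the same with $P$ reversed. During the life of the instance we have $|B|\ge r_B+13M-g\ge r_B+6\cdot2M$. So $B[1,r_B]$ does not change, and Lemma~\ref{lem:stack}(a) applies to it for all lengths up to $2M$.

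For $x\ge0$ let $P^{(x)}=P[1+x,|P|-x]$, which is empty if $2x\ge|P|$. We maintain the smallest $x$ such that $P^{(x)}$ occurs in $B[1,r_B]$, together with the handle of $P^{(x)}$.

Suppose that one push or pop turns $P$ into $P'$, and let $x'$ be the new value. For every $z$, the string $P'^{(z+1)}$ is obtained from $P^{(z)}$ by deleting at most three characters at the ends. The same holds with $P$ and $P'$ exchanged. Therefore $|x'-x|\le1$. We compute the handle of $P'^{(x+1)}$ with at most three contractions. We then decrease the exponent by one, using at most two extensions each time, until this fails or the exponent is zero. There are at most three such attempts, so the update takes $O(1)$ steps. We build this component by loading $P$ into it.

The pattern occurs in $B[1,r_B]$ exactly when $x=0$. In that case we know $h(P)$. All occurrences in $B[1,r_B]$ are old, so Lemma~\ref{lem:stack}(b) lists them, possibly along with other occurrences of $P$ in $B$.

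\paragraph{Candidates for Outer Occurrences}
When the instance is created, let $Q$ be $P$ without its first $3g$ and last $3g$ characters. Then $|Q|\ge M/4$. During the life of the instance, $P$ contains $Q$ with at least $2g$ characters on each side, and $T$ stays within $[\lambda-g,\rho+g]$. So in any occurrence of $P$, the copy of $Q$ lies in $J=[\lambda+g,\rho-g]$. No character of $Q$ or $J$ is popped during this time.

An outer occurrence crosses the anchor, or contains a coordinate below $\lambda+13M$, or contains a coordinate above $\rho-13M$. Its copy of $Q$ therefore lies in one of the three \emph{zones}
\[
J\cap[\lambda,\lambda+15M],\qquad J\cap[-2M,2M],\qquad J\cap[\rho-15M,\rho].
\]
In $O(M)$ time we compute the shortest period $p$ of $Q$ and all occurrences of $Q$ in each zone. We split the occurrences in each zone into \emph{chains}, which are maximal sequences of consecutive occurrences at distance exactly $p$.

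There are only $O(1)$ chains. To see this, consider two consecutive occurrences at distance $q\le|Q|/2$. Then $q$ is a period of $Q$ and $p+q\le|Q|$, so $p$ divides $q$. The two occurrences overlap in at least $p$ characters, so their union has period $p$. Hence $Q$ also occurs $p$ positions after the first of them, and $q=p$. It follows that different chains in a zone are more than $|Q|/2\ge M/8$ apart.

\paragraph{Maintaining a Chain}
Fix a chain. Its \emph{span} is the union of its occurrences, and it has period $p$. Let $T'$ be the part of the current text within distance $2M$ of the span. It has length $O(M)$, and it contains every occurrence of $P$ whose copy of $Q$ belongs to the chain. We write
\[
P=U\,R\,V\qquad\text{and}\qquad T'=U'R'V',
\]
where $R$ is the maximal segment with period $p$ that contains $Q$, and $R'$ is the maximal segment with period $p$ that contains the span. We maintain these two decompositions. We also maintain the length of the longest common prefix of $V$ and $V'$, and the length of the longest common suffix of $U$ and $U'$.

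Each update takes constant time. A character pushed on the right of $P$ joins $R$ if $V$ is empty and the character equals the one $p$ positions earlier. Otherwise it joins $V$. A pop on the right shortens $V$, or $R$ if $V$ is empty. Thus $V$ changes only at its right end. The common prefix length changes by at most one, and one comparison determines the change. The left end of $P$ and both ends of $T'$ are handled in the same way. We build this component by loading $P$ outwards from $Q$, and $T'$ outwards from the span.

\begin{lemma}\label{lem:chain}
Place $P$ so that $Q$ is aligned with a member of the chain. This is an occurrence of $P$ if and only if all of the following hold.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $R$ is placed within $R'$.
\item Either $V$ is empty, or $R$ and $R'$ end at the same position and $V$ is a prefix of $V'$.
\item Either $U$ is empty, or $R$ and $R'$ start at the same position and $U$ is a suffix of $U'$.
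\end{enumerate}
\end{lemma}
\begin{proof}
The strings $R$ and $R'$ have period $p$ and agree on the $|Q|\ge p$ positions of $Q$. So they are segments of the same two-way infinite string with period $p$. Consider the positions to the right of $Q$. If $R$ ends after $R'$, then the character following $R'$ is missing or breaks the period, while $P$ continues the period there. So there is no match. If $R$ ends before $R'$, then the first character of $V$, if there is one, breaks the period while $T'$ continues it. So there is a match exactly if $V$ is empty. If they end together, there is a match exactly if $V$ is a prefix of $V'$. The left side is symmetric.
\end{proof}

Condition (i) restricts the placement to an interval. Each of (ii) and (iii) allows all placements, one placement, or none, and the maintained lengths tell us which. The members of the chain that give occurrences therefore form an arithmetic progression, which we compute in constant time.

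\paragraph{Combining the Lists}
We now have $O(1)$ lists. They contain only occurrences of $P$, together they contain all occurrences, and each occurrence appears $O(1)$ times. We remove duplicates using an array indexed by coordinates, which we reset in constant time for each query. The first $y$ distinct occurrences are thus found in $O(y)$ time, and the listing ends after $O(1+\occ)$ time. The listing makes no dictionary operations.

We obtain the following lemma.

\begin{lemma}\label{lem:anchor}
The anchored problem with at most $N$ updates can be solved in $O(N)$ space and initialization time, using two dictionaries of capacity $O(N)$. Each update takes $O(1)$ steps. $\Report$ takes $O(1)$ steps plus worst-case constant time per occurrence.
\end{lemma}

\section{The Double-Ended and Sliding Window Problems}\label{sec:general}
We now remove the anchor and the bound on the number of updates. We store $T$ and $P$ in circular arrays that are resized by incremental copying.

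\paragraph{Moving the Anchor}
First we replace $P$ by its prefix $\hat P$ of length $\min(|P|,|T|+1)$. This does not change the answers, since either $\hat P=P$ or both strings are longer than $T$. Each update causes $O(1)$ updates to $\hat P$. So we may assume that $|P|\le|T|+2$ at all times.

We apply the scheme of Section~\ref{sec:phases} with $Z=T$. If $|T|<70$, we answer queries naively. An instance created with $|T|=M\ge64$ is the structure of Lemma~\ref{lem:anchor} for a sufficiently large $N=\Theta(M)$, with the anchor in the middle of $T$. We initialize it, load $T$ outwards from the anchor, and load $P$. A $\Clear$ is passed on immediately. The building takes $O(M)$ steps.

The instance lives for at most $M/8$ updates. So no pop reaches its anchor, and it receives $O(M)$ updates including those made while loading. Throughout its life $M=\Theta(|T|)$. Altogether we use $O(1+|T|+|P|)$ space and $O(1)$ steps per operation. At any time there are at most four dictionaries, each of capacity $\Theta(|T|)$.

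\paragraph{Choosing the Dictionary}
For the randomized bound we use Lemma~\ref{lem:hash}. The dictionaries always answer correctly and work is scheduled by counting steps, so the sequence of dictionary operations depends only on the input. We take each capacity to be at least $4|T|$. By the union bound, all four dictionaries run in constant time with probability at least $1-4(4|T|)^{-d}\ge1-|T|^{-d}$.

For the deterministic bound, recall from Lemma~\ref{lem:tables} that a key consists of a side, a position, and a character. We keep an array indexed by side and position. Each entry stores its at most $|\Sigma|$ characters using Lemma~\ref{lem:fusion}. This takes linear space and $O(1+\log|\Sigma|/\log W)$ time per operation. This proves Theorem~\ref{thm:deque}.

\paragraph{Sliding Windows}
We initially let $T$ consist of $w$ copies of a symbol that is not in $\Sigma$, and we build the instance that serves the first phase directly in $O(w)$ steps. When a character of $S$ arrives, we push it on the right of $T$ and pop the leftmost character of $T$. When a character of the pattern arrives, we push it on the right of $P$, unless $P$ is already longer than $w$. After the last character of the pattern we call $\Report$ and then $\Clear$.

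We always have $w\le|T|\le w+1$ and $|P|\le w+1$. So the space is $O(w)$, and the probability bounds hold in terms of $w$. Nothing was assumed about the order in which the two streams arrive. This proves Theorem~\ref{thm:main}.

\section{Deterministic Bounds for Large Alphabets}\label{sec:det}
In this section we prove Theorem~\ref{thm:det}. The solution in Section~\ref{sec:general} uses $O(1)$ steps per character and at most four dictionaries of capacity $O(w)$ at a time. For a polynomial alphabet the keys have $O(\log w)$ bits. So a deterministic dictionary with time $t$ gives a deterministic solution with time $O(t)$. The exponential search trees of Andersson and Thorup~\cite{AT} use linear space and, for $\Theta(\log w)$-bit words, have worst-case time $t=O((\log\log w)^2/\log\log\log w)$.

Conversely, suppose that we have a solution to timely SSWSI with time $t$. Reserve one symbol $\#\in\Sigma$. We encode each key as $\#$ followed by exactly $c=O(1)$ digits in base $w-1$, using the other symbols as digits. To look up a key, we stream its encoding as a pattern. To insert a key that is not present, we append its encoding to $S$ and append its value to an array.

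For the first $\lfloor w/(c+1)\rfloor$ insertions, all of $S$ lies in the window. An encoding can occur only at a position holding $\#$. So it occurs once if its key is present, and otherwise not at all. The position of the occurrence gives the index of the value. We thus have a dictionary of capacity $\Theta(w)$ with time $O(t)$.

Finally, we use the following result. In the cell-probe model with $\Theta(\log N)$-bit words, every deterministic linear-space dictionary for $N$ keys from a universe of size $N^2$ needs $\Omega(N\log\log N)$ probes on some sequence of $O(N)$ insertions and lookups. This was shown in~\cite{DetB}, improving the bound $\Omega(N\log\log\log N)$ of~\cite{DetA}. Our dictionary handles such a sequence, with $N=\Theta(w)$, in $O(w+wt)$ time including initialization. Hence $t=\Omega(\log\log w)$, and the proof is complete.

\section{Conclusion and Future Work}
We have shown that a sliding window can be indexed in linear space with constant time per character of the text and of the pattern, and constant time per occurrence. This holds without delay, for interleaved streams, and under updates at both ends of both strings. Randomization is unnecessary for polylogarithmic alphabets. For polynomial alphabets the deterministic complexity is exactly that of a dictionary.

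We have not determined the deterministic complexity for alphabets between these two ranges. Also, our structure follows one pattern at a time. Using $k$ copies handles $k$ simultaneous patterns in $O(k)$ time per text character, and it would be interesting to know whether the dependence on $k$ can be avoided.

\end{document}
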